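\documentclass{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\bbK}{\mathbb K}
\newcommand{\bbN}{\mathbb N}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\fm}{\mathfrak m}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\qgr}{\mathrm{qgr}}
\newcommand{\rep}{\mathrm{rep}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tor}{\mathrm{Tor}}
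\newcommand{\Hmo}{\mathrm{Hmo}_0}
\newcommand{\dgcat}{\mathrm{dgcat}}
\newcommand{\Dq}[1]{\cD^b_{\mathrm{dg}}(\qgr(#1))}
\newcommand{\Ds}[1]{\cD^{\mathrm{sg}}_{\mathrm{dg}}(#1)}
\newcommand{\oE}{\overline{E}}
\newcommand{\too}{\longrightarrow}

\begin{document}

\title[Localizing and additive invariants]{Localizing and additive invariants of noncommutative projective schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tabuada computed the co-continuous localizing invariants of $\qgr(A)$ for a Noetherian Koszul algebra $A$ of finite global dimension. We compute all localizing invariants, assuming only that the trivial module has a finite free resolution. We extend the computation to a large class of algebras of infinite global dimension, obtaining a form of Orlov's theorem with no Gorenstein hypothesis. We also show that the corresponding statement for additive invariants is false in every global dimension $\geq 4$.
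\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Noncommutative projective schemes}
Fix a field $k$. By an {\em algebra} we mean an $\bbN$-graded $k$-algebra $A$, with $A_0=k$, such that each space $\Tor^A_i(k,k)$ is finite-dimensional. The last condition is automatic if $A$ is right Noetherian, or finitely generated and right graded coherent. Modules are graded right modules, and $h_M(t):=\sum_n\dim(M_n)t^n$ is the Hilbert series of $M$.

Let $\cD(A)$ be the dg category of bounded above complexes of finitely generated free modules with bounded cohomology. It contains the full subcategory $\cS(A)$ of complexes with finite-dimensional total cohomology and the full subcategory $\cP(A)$ of perfect complexes. Consider the dg quotients
$$\Dq{A}:=\cD(A)/\cS(A)\,,\qquad \Ds{A}:=\cD(A)/\cP(A)\,.$$
If $A$ is right Noetherian or coherent, then by \cite[Thm.~3.2]{Miyachi} the first one is the bounded derived category of the {\em noncommutative projective scheme} $\qgr(A)$ of Artin--Zhang \cite{AZ}, that is, of the category of finitely presented modules modulo the finite-dimensional ones. The second one is the graded singularity category of Orlov \cite{Orlov}. We write $\cO(n)$ for the image of $A(n)$ in $\Dq{A}$.

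\subsection*{Invariants of dg categories}
Our reference for dg categories is \cite{book}. A functor $E$ defined on the category $\dgcat(k)$ of small dg categories is called:
\begin{itemize}
\item an {\em additive invariant} if its target is additive, it inverts Morita equivalences, and it turns two-term semi-orthogonal decompositions into direct sums;
\item a {\em localizing invariant} if its target $\cT$ is triangulated, it inverts Morita equivalences, and it turns short exact sequences of dg categories into distinguished triangles.
\end{itemize}
Localizing invariants are additive, since a semi-orthogonal decomposition gives a split short exact sequence. A localizing invariant is {\em co-continuous} if it commutes with sequential homotopy colimits; it then sends countable coproducts of dg categories to direct sums. Nonconnective $K$-theory $\bbK$ and (topological) Hochschild homology are co-continuous, whereas periodic, negative and topological cyclic homology are in general not. For $o\in\cT$, put $E^o_m(\cA):=\Hom_\cT(\Sigma^mo,E(\cA))$.

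\subsection*{Statement of results}
Suppose first that $A$ has finite global dimension. The minimal resolution of $k$ shows that $p_A(t):=h_A(t)^{-1}$ is a polynomial with constant term $1$. Let $\ell$ be its degree, $\beta$ its leading coefficient, and $G_A$ the abelian group $\bbZ[t]/\langle p_A\rangle$.

For $A$ Noetherian, Mori--Smith \cite[Thm.~2.3]{MS} proved that $K_0(\qgr(A))\simeq G_A$; some coherent algebras are treated in \cite{Sisodia}. Tabuada \cite[Thm.~1.2]{Tabuada} proved item (iii) below for $A$ Noetherian and Koszul, requiring for its second assertion that $\cT$ be compactly generated.

\begin{theorem}\label{thm:main}
Let $A$ and $A'$ be algebras of finite global dimension.
\begin{itemize}
\item[(i)] Assume that $A$ is right Noetherian or, more generally, that $\beta=\pm1$. Then, for every localizing invariant $E$, the objects $\cO,\cO(-1),\ldots,\cO(1-\ell)$ induce an isomorphism
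\begin{equation}\label{eq:main}
E(k)^{\oplus\ell}\stackrel{\simeq}{\too}E(\Dq{A})\,.
\end{equation}
If $\beta\neq\pm1$, then $K_0(\Dq{A})$ is not finitely generated.
\item[(ii)] We have $E(\Dq{A})\simeq E(\Dq{A'})$ for every localizing invariant $E$ if and only if the abelian groups $G_A$ and $G_{A'}$ are isomorphic.
\item[(iii)] Let $E$ be co-continuous, with $\cT$ linear over a commutative ring $R$, and let $p'_A$ be the image of $p_A$ in $R[t]$. For every compact object $o$ and $m\in\bbZ$,
$$E^o_m(\Dq{A})\simeq R[t]/\langle p'_A\rangle\otimes_RE^o_m(k)\,.$$
If the leading coefficient of $p'_A$ is a unit, then $E(\Dq{A})\simeq E(k)^{\oplus\deg p'_A}$.
\end{itemize}
\end{theorem}

\begin{remark}
The equality $\beta=\pm1$ for right Noetherian algebras comes from the work of Stephenson--Zhang \cite{SZ1} on growth. As in \cite{Tabuada}, our proof identifies one arrow of a localization triangle with an infinite matrix. Koszul duality and co-continuity are both replaced by an Eilenberg swindle (Proposition~\ref{prop:swindle}).
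\end{remark}

\begin{example}[Rogalski--Sierra algebras]\label{ex:RS}
Let $k$ be uncountable and algebraically closed, of characteristic $\neq2$. Take $\theta,\rho\in k$ algebraically independent over the prime field, and set $\Theta:=\frac{\theta-1}{\theta+1}$ and $\Delta:=\frac{\rho-1}{\rho+1}$. Define an automorphism $\varphi$ of $k(u,v)$ by
$$\varphi(u)=\frac{uv+\Delta}{\Delta uv+1}\,,\qquad\varphi(v)=\frac{v+\Theta}{\Theta v+1}\,.$$
In the skew polynomial ring $k(u,v)[s;\varphi]$, where $sf=\varphi(f)s$ and $\deg s=1$, let $B$ be the subalgebra generated by $s,us,vs,uvs$. By \cite[Thm.~3.5]{RS}, $B$ is Noetherian and Koszul of global dimension $4$, with $p_B=(1-t)^4$, and is not Gorenstein. This is the algebra of \cite[Ex.~1.15]{Tabuada}.

Let $A$ be the tensor product of $B$ with the enveloping algebra of the Heisenberg Lie algebra, graded with weights $1,1,2$. It is an iterated Ore extension of $B$, hence Noetherian, and it is neither Koszul nor Gorenstein. Since $p_A=(1-t)^6(1-t^2)$, we get $E(\Dq{A})\simeq E(k)^{\oplus8}$.
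\end{example}

\begin{example}[Non-Noetherian algebras]
For $A=k\langle x_1,\ldots,x_n\rangle/\langle x_1x_2\rangle$, with $n\geq2$, we have $p_A=1-nt+t^2$. So $\qgr(A)$ has the localizing invariants of the projective line. For the free algebra on $n\geq1$ generators of degree one, $G_A=\bbZ[1/n]$. So the localizing invariants remember exactly the set of prime divisors of $n$.
\end{example}

\subsection*{Algebras of infinite global dimension}
In infinite global dimension the Hilbert series no longer determines the invariants of $\qgr(A)$. We show that it still determines how they differ from those of the singularity category. Let $A$ be a right Noetherian algebra satisfying one of the following conditions. Each of them attaches a series $\hat h_M\in\bbZ(\!(t^{-1})\!)$ to every finitely generated module $M$.
\begin{itemize}
\item[(a)] There is a graded homomorphism $S\to A$, with $S$ a right Noetherian algebra of finite global dimension, making $A$ a finitely generated right $S$-module. Then $h_Mp_S$ is a Laurent polynomial, and $\hat h_M$ is the expansion of the rational function $h_M$ at $t=\infty$.
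\item[(b)] For every finitely generated $M$, the space $\bigoplus_iH^i_\fm(M)_{\geq0}$ is finite-dimensional, where $H^i_\fm$ is local cohomology at $\fm:=A_{\geq1}$. Then we put $\hat h_M:=\sum_{i,n}(-1)^i\dim(H^i_\fm(M)_n)t^n$.
\end{itemize}
Condition (a) holds for all commutative algebras and for all quotients of right Noetherian algebras of finite global dimension. Condition (b) holds when $A$ satisfies the condition $\chi$ and has finite cohomological dimension \cite[\S7]{AZ}.

\begin{theorem}\label{thm:sing}
Let $A$ be a right Noetherian algebra satisfying {\rm(a)} or {\rm(b)}, and let $E$ be a localizing invariant.
\begin{itemize}
\item[(i)] There is a distinguished triangle
$$E(\Dq{A})\too E(\Ds{A})\too C\too\Sigma E(\Dq{A})$$
in which the object $C$ depends only on $E$ and on the series $\hat h_A$.
\item[(ii)] If $\hat h_A=ct^{-\ell}+(\text{lower powers of }t)$ with $c=\pm1$, then
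\begin{align*}
E(\Dq{A})&\simeq E(k)^{\oplus\ell}\oplus E(\Ds{A})&&\text{if }\ell\geq0\,,\\
E(\Ds{A})&\simeq E(k)^{\oplus|\ell|}\oplus E(\Dq{A})&&\text{if }\ell\leq0\,.
\end{align*}
The same holds for any $c\neq0$ if $E$ is co-continuous and $\cT$ is $\bbZ[1/c]$-linear.
\end{itemize}
\end{theorem}

In finite global dimension $\Ds{A}$ vanishes and $c=1/\beta$, so we recover the formula of Theorem~\ref{thm:main}(i). For related computations, concerning $\mathbb A^1$-homotopy invariants of ungraded singularity categories of finite-dimensional algebras, see \cite{GS,GRSS}.

\begin{example}[Abelian varieties]
Let $X$ be a projectively normal abelian variety of dimension $g\geq2$. Its homogeneous coordinate ring $A$ is not Cohen--Macaulay. We have $h_A=1+\dim(A_1)\sum_{n\geq1}n^gt^n$, so that $c=1$ and $\ell=0$. Hence $X$ and $\Ds{A}$ have the same localizing invariants.
\end{example}

\begin{example}[Monomial curves]
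Let $A\subsetneq k[x]$ be the algebra of a numerical semigroup with largest gap $f$. Then $\qgr(A)$ is the category of finite-dimensional vector spaces and $\hat h_A=-t^f+\cdots$. Hence $E(\Ds{A})\simeq E(k)^{\oplus(f+1)}$, whether or not $A$ is Gorenstein.
\end{example}

\begin{remark}
The hypothesis on $c$ cannot be dropped. If $A=k\oplus A_1$ with $\dim A_1=c\geq2$, then $\qgr(A)=0$, while $K_0(\Ds{A})\simeq\bbZ[t]/\langle1+ct\rangle\simeq\bbZ[1/c]$.
\end{remark}

\subsection*{Gorenstein algebras}
Call $A$ {\em Gorenstein}, with parameter $\ell$, if it has finite injective dimension $d$ and $\mathbf R\Hom_A(k,A)\simeq\Sigma^{-d}k(\ell)$. Noetherian algebras which are Gorenstein on both sides satisfy (b), with $c=\pm1$; see \cite[\S4]{YZ}. For them, Theorem~\ref{thm:sing}(ii) follows from Orlov's semi-orthogonal decompositions \cite[Thm.~2.5]{Orlov}. If the global dimension is finite, Orlov obtains a full exceptional collection of length $\ell$. In that case \eqref{eq:main} holds for all {\em additive} invariants, as noted in \cite[Thm.~1.16]{Tabuada}. Our next result shows that this method reaches no other right Noetherian algebra of finite global dimension.

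\begin{theorem}\label{thm:converse}
Let $A$ be a right Noetherian algebra of finite global dimension. If the spaces $\Ext^i_{\qgr(A)}(\cO,\cO(n))$ are finite-dimensional for all $i$ and $n$, then $A$ is Gorenstein.
\end{theorem}

One could still hope that \eqref{eq:main} holds for all additive invariants. For Noetherian Koszul algebras of global dimension $\leq3$ it does, because these are Gorenstein; see \cite{SZ1} and \cite[Cor.~0.2]{SZ2}. We show that the bound $3$ is sharp. Let $U\colon\dgcat(k)\to\Hmo(k)$ be the universal additive invariant, recalled in \S\ref{sec:main}.

\begin{theorem}\label{thm:additive}
Let $B$ be as in Example~\ref{ex:RS} and $d\geq4$. Consider the Noetherian Koszul algebra $A:=B[z_1,\ldots,z_{d-4}]$, with $\deg z_i=1$, of global dimension $d$. Then $U(\Dq{A})$ is not a direct summand of $U(\cB)$ for any smooth proper dg category $\cB$. This remains true after tensoring the morphism groups of $\Hmo(k)$ with any nonzero commutative ring. In particular, $U(\Dq{A})\not\simeq U(k)^{\oplus d}$.
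\end{theorem}

Thus no localizing invariant distinguishes this $\qgr(A)$ from $\mathbb P^{d-1}$, although its additive motive is not even a noncommutative Chow motive. We do not know whether \eqref{eq:main} fails for $E=U$ for {\em every} non-Gorenstein Noetherian algebra of finite global dimension.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

For dg categories $\cA$ and $\cB$, let $\rep(\cA,\cB)$ be the derived category of those $\cA$-$\cB$-bimodules whose value at each object of $\cA$ lies in the category $\cD_c(\cB)$ of perfect $\cB$-modules. The additive category $\Hmo(k)$ has one object $U(\cA)$ for each dg category, with
$$\Hom(U(\cA),U(\cB))=K_0\rep(\cA,\cB)$$
and composition induced by the derived tensor product. In particular, $K_0(\cA)=\Hom(U(k),U(\cA))$. Every additive invariant, and so every localizing invariant, factors as $E=\oE\circ U$ with $\oE$ additive; see \cite[\S2.3]{book}. The functor $\oE$ need not preserve infinite sums.

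Let $k^{(\bbN)}$ be the coproduct of copies of the dg category $k$ indexed by $\bbN$, and put $L:=U(k^{(\bbN)})$. We identify $K_0(k^{(\bbN)})$ with $\bbZ[t]$, the $n$-th object having class $t^n$.

\begin{lemma}\label{lem:matrix}
For every dg category $\cA$, the functor $K_0$ induces a bijection
$$\Hom(L,U(\cA))\stackrel{\simeq}{\too}\Hom_\bbZ(\bbZ[t],K_0(\cA))\,.$$
Hence $K_0$ is fully faithful on finite direct sums of copies of $L$ and $U(k)$.
\end{lemma}

\begin{proof}
We have $\rep(k^{(\bbN)},\cA)=\prod_\bbN\cD_c(\cA)$, so the map in question is
$$K_0\big(\textstyle\prod_\bbN\cD_c(\cA)\big)\too\prod_\bbN K_0(\cA)\,.$$
It is surjective because every class in $K_0(\cA)$ is the class of an object. By Heller's criterion \cite[Lem.~2.4]{Thomason}, two objects $X,Y$ of a triangulated category have the same class if and only if there are distinguished triangles $Z'\to X\oplus Z\to Z''$ and $Z'\to Y\oplus Z\to Z''$ with the same objects $Z,Z',Z''$. Such data can be chosen in each factor separately. This proves injectivity.
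\end{proof}

The next result is a dg version of a known principle. For $K$-theory of graded rings it goes back to Quillen \cite[\S6]{Quillen}. That passage to an associated graded category is inverted by additive invariants, with no continuity assumption, is shown for stable $\infty$-categories by Ramzi--Sosnilo--Winges \cite[App.~A]{RSW}. We prove the form that we need.

\begin{proposition}\label{prop:swindle}
Let $\cC$ be a dg category with objects $x_0,x_1,\ldots$ such that each unit map $k\to\cC(x_n,x_n)$ is a quasi-isomorphism. Assume that $\cC(x_m,x_n)$ is acyclic for all $m>n$, or that it is acyclic for all $m<n$. Then the dg functor $i\colon k^{(\bbN)}\to\cC$, $n\mapsto x_n$, induces an isomorphism $L\simeq U(\cC)$.
\end{proposition}

\begin{proof}
After passing to a quasi-equivalent dg subcategory, we may assume that $\cC(x_n,x_n)=k$ and that the complexes assumed acyclic are zero. Killing all morphisms between distinct objects then defines a dg functor $j\colon\cC\to k^{(\bbN)}$ with $ji=\id$.

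Let $F_n$ be the bimodule with $F_n(-,x_m)=\cC(-,x_m)$ for $m\geq n$ and $F_n(-,x_m)=0$ for $m<n$. It is a sub-bimodule of the diagonal bimodule $F_0$ in the first case, and a quotient of it in the second. Accordingly, we have short exact sequences
$$0\to F_{n+1}\to F_n\to Q_n\to0\qquad\text{or}\qquad0\to Q_n\to F_n\to F_{n+1}\to0\,.$$
The sum $Q:=\bigoplus_{n\geq0}Q_n$ is the bimodule associated to $ij$. The sum $F:=\bigoplus_{n\geq1}F_n$ belongs to $\rep(\cC,\cC)$, because $F(-,x_m)=\cC(-,x_m)^{\oplus m}$. Adding the sequences over all $n\geq0$ gives $[F_0]+[F]=[F]+[Q]$ in $K_0\rep(\cC,\cC)$. Therefore $U(ij)=\id$.
\end{proof}

Now let $A$ be any algebra, and drop it from the notation $\cD(A),\cS(A),\cP(A)$. We identify complexes with their free resolutions. Let $\cD_+\subset\cD$ consist of the complexes whose cohomology vanishes in negative internal degrees, and put $\cS_+:=\cS\cap\cD_+$ and $\cP_+:=\cP\cap\cD_+$.

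\begin{proposition}\label{prop:triangles}
Let $\sigma,\alpha\colon L\to U(\cD_+)$ be the morphisms given on $K_0$ by $\sigma(t^n)=[k(-n)]$ and $\alpha(t^n)=[A(-n)]$. For every localizing invariant $E$, the quotient functors fit into distinguished triangles
\begin{gather}
\oE(L)\xrightarrow{\oE(\sigma)}E(\cD_+)\too E(\Dq{A})\too\Sigma\oE(L)\,,\label{eq:tri-q}\\
\oE(L)\xrightarrow{\oE(\alpha)}E(\cD_+)\too E(\Ds{A})\too\Sigma\oE(L)\,.\label{eq:tri-s}
\end{gather}
If $A$ has finite global dimension, then $\alpha$ is invertible, and $\alpha^{-1}$ sends the class of a module $M$ to $h_Mp_A$.
\end{proposition}

\begin{proof}
We first recall the decompositions of \cite[Lem.~2.3]{Orlov}. Every object of $\cD$ is homotopy equivalent to a minimal complex $M$. Far to the left, $M$ is the minimal resolution of a module, so there the least degree of a generator increases at each step. Hence $M$ has only finitely many generators below any given internal degree. The generators of least degree survive in cohomology. Thus $M\in\cD_+$ if and only if all its generators have degree $\geq0$. It follows that $\cP_+$ is generated by the $A(-n)$ with $n\geq0$. Likewise, $\cS_+$ is generated by the $k(-n)$ with $n\geq0$.

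Let $\cP_-$ and $\cS_-$ be generated by the $A(-n)$ and by the $k(-n)$, respectively, with $n<0$. In the homotopy category, $\Hom(\cP_-,\cD_+)=0=\Hom(\cD_+,\cS_-)$. For $M$ minimal, the generators of negative degree span a subcomplex in $\cP_-$, with quotient in $\cD_+$. Also, $M/M_{\geq0}$ lies in $\cS_-$, and so $M_{\geq0}$ lies in $\cD_+$. Hence $\cD_+$ maps quasi-equivalently to both $\cD/\cP_-$ and $\cD/\cS_-$. Consequently,
$$\cD_+/\cS_+\simeq\Dq{A}\,,\qquad\cD_+/\cP_+\simeq\Ds{A}\,.$$

The complex $\cD(A(-m),A(-n))=A_{m-n}$ is zero for $m<n$ and is $k$ for $m=n$. The minimal resolution of $k(-m)$ has one generator of degree $m$, and all the others have larger degree. So $\cD(k(-m),k(-n))$ is acyclic for $m>n$ and quasi-isomorphic to $k$ for $m=n$. Proposition~\ref{prop:swindle} and Morita invariance now give $L\simeq U(\cS_+)$ and $L\simeq U(\cP_+)$. By Lemma~\ref{lem:matrix}, these isomorphisms identify the two inclusions into $\cD_+$ with $\sigma$ and $\alpha$. This yields the triangles.

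In finite global dimension $\cP_+=\cD_+$, so $\alpha$ is invertible. The formula for $\alpha^{-1}$ holds on the generators $A(-n)$, hence in general.
\end{proof}

For the rest of this section $A$ has finite global dimension. Then $\alpha^{-1}\sigma$ corresponds to multiplication by $p_A$ on $\bbZ[t]$, and \eqref{eq:tri-q} becomes
\begin{equation}\label{eq:tri-p}
\oE(L)\xrightarrow{\oE(p_A)}\oE(L)\too E(\Dq{A})\too\Sigma\oE(L)\,.
\end{equation}

\subsection*{Proof of item (iii)}
By co-continuity, the maps $t^n\colon U(k)\to L$ exhibit $\oE(L)$ as $\bigoplus_\bbN E(k)$. Column-finite matrices over $R$ act on this sum. For an endomorphism $f$ of $L$, restriction to each summand shows that $\oE(f)$ is given by the matrix of $K_0(f)$.

For $o$ compact, $\oE(p_A)$ therefore induces multiplication by $p'_A$ on $R[t]\otimes_RE^o_m(k)$. This map is injective since $p'_A(0)=1$, so the long exact sequence of \eqref{eq:tri-p} gives the first assertion. Suppose that $p'_A$ has degree $\ell'$ and invertible leading coefficient. By Euclidean division, the map
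\begin{equation}\label{eq:division}
(p'_A;1,t,\ldots,t^{\ell'-1})\colon R[t]\oplus R^{\oplus\ell'}\too R[t]
\end{equation}
is invertible. So $\oE(p_A)$ is a split monomorphism with complement $E(k)^{\oplus\ell'}$, which gives the second assertion.

Taking $E=\bbK$ and $o$ the sphere spectrum, we obtain in particular
\begin{equation}\label{eq:K0}
K_0(\Dq{A})\simeq G_A\,,\qquad[M]\mapsto h_Mp_A\quad\text{for modules }M\in\cD_+\,.
\end{equation}

\subsection*{Proof of item (i)}
By \cite[Thm.~0.1]{SZ1}, a locally finite graded right Noetherian algebra has subexponential growth. For such $A$, the series $h_A$ converges on the open unit disc, so all complex roots of $p_A$ have modulus $\geq1$. Their product has modulus $1/|\beta|$. Hence $\beta=\pm1$.

If $\beta=\pm1$, then \eqref{eq:division} is invertible for $R=\bbZ$. By Lemma~\ref{lem:matrix}, it lifts to an isomorphism $L\oplus U(k)^{\oplus\ell}\simeq L$ in $\Hmo(k)$ whose first component is $p_A$. Applying the additive functor $\oE$ and using \eqref{eq:tri-p}, we get \eqref{eq:main}.

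Conversely, if $G_A$ is finitely generated, then the class of $t$ is integral over $\bbZ$. So $p_A$ divides a monic polynomial in $\bbZ[t]$, and $\beta=\pm1$.

\subsection*{Proof of item (ii)}
Necessity follows from \eqref{eq:K0}. Suppose that $G_A\simeq G_{A'}=:G$, and let $q,q'\colon\bbZ[t]\to G$ be the two projections. Since $\bbZ[t]$ is a free abelian group, each projection factors through the other. Hence both $(q,0)$ and $(0,q')$ differ from $(q,q')\colon\bbZ[t]^{\oplus2}\to G$ by an automorphism of $\bbZ[t]^{\oplus2}$. Their kernels $p_A\oplus\id$ and $\id\oplus p_{A'}$ are therefore isomorphic as arrows. By Lemma~\ref{lem:matrix}, so are the corresponding arrows $L^{\oplus2}\to L^{\oplus2}$. Thus $\oE(p_A)$ and $\oE(p_{A'})$ have isomorphic cones, and \eqref{eq:tri-p} concludes the proof.

\section{Proof of Theorem \ref{thm:sing}}

For $f\in\bbZ(\!(t^{-1})\!)$, let $\lfloor f\rfloor\in\bbZ[t]$ be obtained by deleting the negative powers of $t$.

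\begin{lemma}\label{lem:r}
There is a morphism $r\colon U(\cD_+)\to L$ which sends the class of every module $M\in\cD_+$ to $\lfloor\hat h_M\rfloor$.
\end{lemma}

\begin{proof}
In case (a), restriction of scalars and Proposition~\ref{prop:triangles} give a morphism $U(\cD_+(A))\to U(\cD_+(S))\simeq L$ sending $[M]$ to $h_Mp_S$. The leading coefficient of $p_S$ is $\pm1$. So taking the quotient in the Euclidean division by $p_S$ is an additive endomorphism of $\bbZ[t]$, and it sends $h_Mp_S$ to $\lfloor\hat h_M\rfloor$. We lift it to $L$ by Lemma~\ref{lem:matrix} and compose.

In case (b), replace $\cD_+$ by the quasi-equivalent dg category of injective resolutions. The dg functor $I\mapsto(H^0_\fm(I)_n)_{n\geq0}$, with $H^0_\fm$ applied termwise, takes values in perfect $k^{(\bbN)}$-modules by hypothesis. Let $r$ be its class.
\end{proof}

In both cases $\hat h_{k(-n)}=t^n$. By Lemma~\ref{lem:matrix}, we get $r\sigma=\id$, and $r\alpha$ is the endomorphism $T$ of $L$ given by $f\mapsto\lfloor f\hat h_A\rfloor$.

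We use the following fact repeatedly. If $X\xrightarrow{f}Y\xrightarrow{g}Z\to\Sigma X$ is distinguished and $h\colon Y\to X'$ is such that $hf$ is invertible, then $(h,g)\colon Y\to X'\oplus Z$ is invertible. Applied to \eqref{eq:tri-q}, it gives an isomorphism
\begin{equation}\label{eq:split}
E(\cD_+)\simeq\oE(L)\oplus E(\Dq{A})
\end{equation}
whose first component is $\oE(r)$.

\subsection*{Proof of item (i)}
The cones of $\oE(\alpha)$ and $\oE(r)$ are $E(\Ds{A})$ and $\Sigma E(\Dq{A})$, by \eqref{eq:tri-s} and \eqref{eq:split}. The octahedral axiom for $T=r\alpha$ gives the required triangle, with $C$ the cone of $\oE(T)$.

\subsection*{Proof of item (ii)}
Assume first that $c=\pm1$ and $\ell\geq0$. The functor $M\mapsto(M_0,\ldots,M_{\ell-1})$ defines a morphism $\epsilon\colon U(\cD_+)\to U(k)^{\oplus\ell}$. On $K_0$, the composite $(\epsilon,r)\alpha\colon L\to U(k)^{\oplus\ell}\oplus L$ is given by
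$$t^n\mapsto\begin{cases}(t^nh_A\bmod t^\ell,\ 0)&\text{if }n<\ell\,,\\(0,\ ct^{n-\ell}+\text{lower powers})&\text{if }n\geq\ell\,.\end{cases}$$
Both blocks are triangular with invertible diagonal entries. By Lemma~\ref{lem:matrix}, $(\epsilon,r)\alpha$ is invertible. So \eqref{eq:tri-s} gives an isomorphism
$$E(\cD_+)\simeq E(k)^{\oplus\ell}\oplus\oE(L)\oplus E(\Ds{A})$$
whose middle component is $\oE(r)$. Comparing with \eqref{eq:split}, we see that $E(\Dq{A})$ and $E(k)^{\oplus\ell}\oplus E(\Ds{A})$ are both kernels of $\oE(r)$. Hence they are isomorphic.

Assume next that $c=\pm1$ and $\ell\leq0$. The map $f\mapsto(f\bmod t^{|\ell|},\lfloor t^\ell f\rfloor)$ defines an isomorphism $L\simeq U(k)^{\oplus|\ell|}\oplus L$. Let $r'\colon U(\cD_+)\to L$ be the second component of $r$ in this decomposition. By \eqref{eq:split}, $\oE(r')$ has kernel $E(k)^{\oplus|\ell|}\oplus E(\Dq{A})$. On the other hand, $r'\alpha$ sends $t^n$ to $ct^n$ plus lower powers, so it is invertible. By \eqref{eq:tri-s}, the kernel of $\oE(r')$ is also $E(\Ds{A})$.

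Finally, let $c\neq0$, with $E$ co-continuous and $\cT$ linear over $\bbZ[1/c]$. The matrices of $(\epsilon,r)\alpha$ and $r'\alpha$ have column-finite inverses over $\bbZ[1/c]$. As in the proof of Theorem~\ref{thm:main}(iii), their images under $\oE$ are invertible. This is all that the preceding arguments require.

\section{Proof of Theorem \ref{thm:converse}}

Let $d$ be the global dimension of $A$ and $H^q:=H^q_\fm(A)$. The groups $\Ext_A$ below are graded by internal degree. We call a graded space {\em right bounded} if it vanishes in all large degrees.

Each $H^q$ is a union of finite-dimensional submodules, $H^0$ is finite-dimensional, and $H^q=0$ for $q>d$. By \cite[Prop.~7.2]{AZ}, for $q\geq1$ the space $H^q_n$ is a quotient of $\Ext^{q-1}_{\qgr(A)}(\cO,\cO(n))$, so it is finite-dimensional. Since $H^0_\fm$ preserves injectives \cite[Prop.~7.1]{AZ}, there is a spectral sequence
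\begin{equation}\label{eq:ss}
E_2^{p,q}=\Ext^p_A(k,H^q)\Longrightarrow\Ext_A^{p+q}(k,A)\,.
\end{equation}
As $k$ has a finite free resolution, $E_2^{p,q}$ is right bounded whenever $H^q$ is.

\begin{lemma}
Every $H^q$ is right bounded.
\end{lemma}

\begin{proof}
Suppose not, and let $q$ be maximal such that $H:=H^q$ is not right bounded. Then $q\geq1$. No nonzero differential leaves $E_2^{d,q}$. In large internal degrees none enters it, by the maximality of $q$. Since $\Ext_A^{d+q}(k,A)=0$, the space $\Ext^d_A(k,H)$ is right bounded.

The functor $\Ext^d_A(k,-)$ is right exact, so this space surjects onto
$$\Ext^d_A(k,H/H\fm)\simeq\Ext^d_A(k,k)\otimes_kH/H\fm\,.$$
As $\Ext^d_A(k,k)\neq0$, there is an $n_0$ such that $H_n=(H\fm)_n$ for all $n\geq n_0$. Let $A$ be generated in degrees $\leq e$. Then $H_n=\sum_{i=1}^eH_{n-i}A_i$ for $n\geq n_0$. So $H_{\geq n_0}$ lies in the submodule generated by the finite-dimensional space $H_{n_0-e}\oplus\cdots\oplus H_{n_0-1}$. That submodule is finite-dimensional, a contradiction.
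\end{proof}

By \eqref{eq:ss}, $\Ext^*_A(k,A)$ is right bounded. It is the cohomology of a complex $F$ of finitely generated free left modules, placed in cohomological degrees $0,\ldots,d$. Hence it is finite-dimensional.

The remaining step is standard. Let $a$ be minimal with $N:=H^a(F)\neq0$. The module $N$ contains a shift of $k$, and $\Tor_d^A(k,-)$ is left exact. Thus $H^{a-d}(k\otimes_AF)\simeq\Tor^A_d(k,N)\neq0$, which forces $a=d$. Taking Euler characteristics gives $h_N(t)p_A(t)=(-1)^dp_A(t^{-1})$. Comparing the extreme terms of these Laurent polynomials, we get $h_N=t^{-\ell}$. Therefore $\mathbf R\Hom_A(k,A)\simeq\Sigma^{-d}k(\ell)$.

\section{Proof of Theorem \ref{thm:additive}}

The obstruction is that cokernels of maps between two fixed $B$-modules can have arbitrarily many points as direct summands in $\qgr(B)$. Consider the right ideal $J:=sB+usB$.

\begin{proposition}\label{prop:points}
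For every $n\geq1$, there are an exact sequence of $B$-modules
$$0\too J\too B\too M\too0$$
and a finitely generated $B$-module $P$, with $h_P=t^{n+1}/(1-t)$, such that $P^{\oplus(n+1)}$ is a direct summand of $M_{>n}$.
\end{proposition}

\begin{proof}
Put $u_i:=\varphi^i(u)$, $v_i:=\varphi^i(v)$ and $w_i:=u_iv_i$. Then
\begin{equation}\label{eq:rec}
u_{i+1}=\frac{w_i+\Delta}{\Delta w_i+1}\,,\qquad\frac{1+v_i}{1-v_i}=\theta^i\,\frac{1+v}{1-v}\,.
\end{equation}
Consider the subspaces $X_i:=k+ku_i$, $Y_i:=k+kv_i$ and $V_i:=X_iY_i$ of $k(u,v)$. They all contain $1$, and $B_{m+1}=V_0\cdots V_ms^{m+1}$.

Let $b:=(\theta^{-n}-1)/(\theta^{-n}+1)$. Left multiplication by $v-b$ embeds $J$ into $B$, since $(v-b)X_0\subset V_0$. Let $M$ be the cokernel. Explicitly,
$$M_{m+1}=(V_0\cdots V_m/I_m)s^{m+1}\,,\qquad I_m:=(v-b)X_0V_1\cdots V_m\,.$$

{\em Step 1: reduction at $v=b$.} Let $\Lambda:=k(u)[v]_{(v-b)}$, and write $f\mapsto\bar f$ for the residue map $\Lambda\to k(u)$. By \eqref{eq:rec}, we have $v_i\in\Lambda$ and $\bar v_i=(\theta^{i-n}-1)/(\theta^{i-n}+1)$. This scalar vanishes only for $i=n$.

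By induction, for $i\leq n$ we have $u_i\in\Lambda$, and $\bar u_i$ is a nonconstant fractional linear function of $u$. Next, $\bar w_n=0$, so $u_{n+1}\in\Lambda$ and $\bar u_{n+1}=\Delta$. Let $\mathbb F$ be the prime field. As $\Delta$ is transcendental over $\mathbb F(\theta)$, we may form the local ring $\mathbb F(\theta)[\Delta]_{(\Delta)}\subset k$. If $\bar u_i$ lies in its maximal ideal, then $\Delta\bar w_i+1$ is a unit. Hence $u_{i+1}\in\Lambda$, and $\bar u_{i+1}$ lies in the same maximal ideal. We conclude that $V_i\subset\Lambda$ for all $i\geq0$, and that $\overline{V_i}=k$ for $i>n$.

It follows that $\bigoplus_{m\geq0}\Lambda s^m$ is a right $B$-module containing $B$. Its reduction modulo $v-b$ contains the cyclic submodule $P:=\bigoplus_{m>n}ks^m$, and equals $k(u)\otimes_kP$ in degrees $>n$. Since $I_m$ reduces to zero, we obtain a $B$-linear map
$$\psi\colon M_{>n}\too k(u)\otimes_kP\,.$$

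For $i<n$, the space $\overline{X_i}$ is a multiple of $k+ku$ by a nonzero rational function. So the reduction of $X_0\cdots X_{n-1}$ has dimension $n+1$. Choose a subspace $W\subset X_0\cdots X_{n-1}$ of dimension $n+1$ on which reduction is injective.

{\em Step 2: the image $N$ of $\bigoplus_{m>n}Ws^m$ in $M$ is a submodule.} It suffices to show that
\begin{equation}\label{eq:claim}
W\cdot(f-\bar f)\subset I_m\qquad\text{for }m>n\text{ and }f\in\{u_m,v_m,w_m\}\,.
\end{equation}
The function $v_m$ is fractional linear in $v$, say with denominator $\lambda$. Then $v_m-\bar v_m$ is a scalar multiple of $(v-b)/\lambda$, and $1/\lambda\in Y_m$. Therefore
\begin{equation}\label{eq:v}
W\cdot X_m\cdot(v_m-\bar v_m)\subset I_m\qquad\text{for }m\geq n\,.
\end{equation}
This settles the case $f=v_m$. Since $\bar v_n=0$, it also gives $W\cdot(w_n-\bar w_n)\subset I_n$.

Suppose that $W\cdot(w_m-\bar w_m)\subset I_m$ for some $m\geq n$. Using \eqref{eq:rec}, we compute
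\begin{align*}
u_{m+1}-\bar u_{m+1}&=(w_m-\bar w_m)\,\frac{1-\Delta u_{m+1}}{1+\Delta\bar w_m}\,,\\
w_{m+1}-\bar w_{m+1}&=u_{m+1}(v_{m+1}-\bar v_{m+1})+\bar v_{m+1}(u_{m+1}-\bar u_{m+1})\,.
\end{align*}
All the residues appearing here are scalars. The first identity gives
$$W\cdot(u_{m+1}-\bar u_{m+1})\subset I_mX_{m+1}\subset I_{m+1}\,.$$
The second one, together with \eqref{eq:v}, then gives $W\cdot(w_{m+1}-\bar w_{m+1})\subset I_{m+1}$. This proves \eqref{eq:claim} by induction.

{\em Step 3: the splitting.} By the choice of $W$, the map $\psi$ restricts to an isomorphism from $N$ onto $\overline W\otimes_kP\simeq P^{\oplus(n+1)}$. Composing $\psi$ with a $k$-linear projection $k(u)\to\overline W$ therefore yields a retraction of $M_{>n}$ onto $N$.
\end{proof}

Now let $A=B[z_1,\ldots,z_{d-4}]$ and $\cA:=\Dq{A}$. By \eqref{eq:K0}, we have $K_0(\cA)\simeq\bbZ[t]/\langle(1-t)^d\rangle$. Let $\xi\colon U(k)\to U(\cA)$ be the class $(1-t)^{d-1}$. It belongs to a $\bbZ$-basis of $K_0(\cA)$.

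\begin{lemma}\label{lem:kill}
Every morphism $f\colon U(\cA)\to U(k)$ satisfies $f\xi=0$.
\end{lemma}

\begin{proof}
The morphism $f$ is the class of a bimodule, which induces a triangulated functor $F\colon\cD^b(\qgr(A))\to\cD_c(k)$. Write $|X|$ for the total dimension of the cohomology of $F(X)$. Regard the modules of Proposition~\ref{prop:points} as $A$-modules on which the $z_i$ act by zero. Since $M$ and $M_{>n}$ agree in $\qgr(A)$, we get
$$(n+1)\,|P|\leq|M|\leq|J|+|B|\,.$$
The right-hand side is independent of $n$, so $F(P)=0$ for $n$ large. By \eqref{eq:K0}, the class of $P$ is $t^{n+1}(1-t)^{d-1}=\xi$.
\end{proof}

Let $R\neq0$ be a commutative ring and $\cB$ a smooth proper dg category. For every dg category $\cC$ we have $\rep(\cB,\cC)=\cD_c(\cB^{\mathrm{op}}\otimes\cC)$; see \cite[\S1.7]{book}. The functor $\bbK(\cB^{\mathrm{op}}\otimes-)$ is a localizing invariant, because tensor products over a field preserve short exact sequences of dg categories \cite[Prop.~1.6.3]{Drinfeld}. Let $\iota\colon U(k)^{\oplus d}\to U(\cA)$ be given by $\cO,\ldots,\cO(1-d)$. By Theorem~\ref{thm:main}(i), composition with $\iota$ is a bijection
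$$\Hom(U(\cB),U(k)^{\oplus d})\otimes R\stackrel{\simeq}{\too}\Hom(U(\cB),U(\cA))\otimes R\,.$$

Suppose that $f\colon U(\cA)\to U(\cB)$ and $g\colon U(\cB)\to U(\cA)$ are morphisms with coefficients in $R$ such that $gf=\id$. Write $g=\iota g'$. Each component of $g'f\colon U(\cA)\to U(k)^{\oplus d}$ is an $R$-linear combination of morphisms to which Lemma~\ref{lem:kill} applies. Hence $\xi=\iota g'f\xi=0$ in $K_0(\cA)\otimes R$. This is impossible, since $\xi$ belongs to a basis. Theorem~\ref{thm:additive} is proved.

\begin{thebibliography}{99}

\bibitem{AZ} M.~Artin and J.~J.~Zhang, {\em Noncommutative projective schemes}. Adv. Math. {\bf 109} (1994), 228--287.

\bibitem{Drinfeld} V.~Drinfeld, {\em DG quotients of DG categories}. J. Algebra {\bf 272} (2004), 643--691.

\bibitem{GRSS} S.~Gratz, T.~Raedschelders, \v{S}.~\v{S}penko and G.~Stevenson, {\em Homotopy invariants for gradable finite dimensional algebras}. arXiv:2405.05609.

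\bibitem{GS} S.~Gratz and G.~Stevenson, {\em Homotopy invariants of singularity categories}. arXiv:1803.06144.

\bibitem{Miyachi} J.~Miyachi, {\em Localization of triangulated categories and derived categories}. J. Algebra {\bf 141} (1991), 463--483.

\bibitem{MS} I.~Mori and S.~P.~Smith, {\em B\'ezout's theorem for non-commutative projective spaces}. J. Pure Appl. Algebra {\bf 157} (2001), 279--299.

\bibitem{Orlov} D.~Orlov, {\em Derived categories of coherent sheaves and triangulated categories of singularities}. Algebra, arithmetic, and geometry, Vol.~II, Progr. Math. {\bf 270} (2009), 503--531. Numbering as in arXiv:math/0503632.

\bibitem{Quillen} D.~Quillen, {\em Higher algebraic $K$-theory I}. Lecture Notes in Math. {\bf 341} (1973), 85--147.

\bibitem{RSW} M.~Ramzi, V.~Sosnilo and C.~Winges, {\em Every motive is the motive of a stable $\infty$-category}. arXiv:2503.11338.

\bibitem{RS} D.~Rogalski and S.~J.~Sierra, {\em Some noncommutative projective surfaces of GK-dimension 4}. arXiv:1101.0737.

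\bibitem{Sisodia} G.~Sisodia, {\em The Grothendieck groups of module categories over coherent algebras}. Ph.D. thesis, University of Washington, 2014.

\bibitem{SZ1} D.~R.~Stephenson and J.~J.~Zhang, {\em Growth of graded Noetherian rings}. Proc. Amer. Math. Soc. {\bf 125} (1997), 1593--1605.

\bibitem{SZ2} D.~R.~Stephenson and J.~J.~Zhang, {\em Noetherian connected graded algebras of global dimension~3}. J. Algebra {\bf 230} (2000), 474--495.

\bibitem{book} G.~Tabuada, {\em Noncommutative Motives}. University Lecture Series {\bf 63}, American Mathematical Society, 2015.

\bibitem{Tabuada} G.~Tabuada, {\em Invariants of noncommutative projective schemes}. arXiv:1702.04712.

\bibitem{Thomason} R.~W.~Thomason, {\em The classification of triangulated subcategories}. Compositio Math. {\bf 105} (1997), 1--27.

\bibitem{YZ} A.~Yekutieli and J.~J.~Zhang, {\em Serre duality for noncommutative projective schemes}. Proc. Amer. Math. Soc. {\bf 125} (1997), 697--707.

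\end{thebibliography}

\end{document}
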